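# The cover time of preferential attachment graphs: Gumbel fluctuations and a log-periodic correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the cover time of simple random walk on the affine preferential attachment graph down to its fluctuations, for all $m\ge2$ and $\delta>-m$. On $n$ vertices it is distributed as $\frac{2m}{m-1}\,n\,(b_n+\mathsf G)$ up to an error $o(n)$, where $\mathsf G$ is standard Gumbel. The sequence $b_n$ is deterministic and is defined through the effective conductance of the Pólya point tree. We prove that
$$b_n=\log n-\Psi(\log\log n)\sqrt{\log n}+\frac{\log\log n}{2(m-1)}+O(1),$$
where $\Psi$ is positive and periodic, and is not constant when $m$ is large. The leading term was found by Cooper and Frieze for $\delta=0$. Neither correction is present for random regular graphs.

## 1 Introduction

The cover time $\tau$ of a finite graph is the number of steps that simple random walk takes to visit every vertex. Its leading order is well understood in great generality, through the Gaussian free field [11, 22]. Finer results are available for far fewer graphs. Belius [5] answered a question of Aldous and Fill by proving Gumbel fluctuations on tori of dimension at least three. Berestycki, Hermon and Teyssier [6] characterised the bounded-degree transitive graphs with this behaviour; see also Prata [19].

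Among sparse random graphs, the leading order is known for random regular graphs [9] and for graphs with given degrees [1]. Hartung and Klippel [13] recently proved Gumbel fluctuations for random regular graphs, and showed that no term appears between the orders $n\log n$ and $n$.

For preferential attachment with $m\ge2$ and $\delta=0$, Cooper and Frieze [10] proved that the expected cover time is $(1+o(1))\frac{2m}{m-1}n\log n$ with high probability. The tree case $m=1$, where the order is $n\log^2n$, is studied by Angel, Goldschmidt and Michaeli [3]. Sly and Yang [21] proved cutoff for the walk when $m\geq 2$ and $\delta\ge0$. To our knowledge, the second-order term and the limit law of the cover time have remained open for $m\ge2$, even when $\delta=0$. We determine both for all admissible $\delta$, including the range in which the degrees have infinite variance.

**Model definition.** Fix an integer $m\ge2$, a real $\delta>-m$, and numbers $\sigma_1,\dots,\sigma_m\in[0,m+\delta]$. Start from a fixed multigraph on the *initial* vertices $[n_0]$, all of whose degrees exceed $\max(0,-\delta)$. For $u\le n_0$, let $\beta_u$ be the initial degree of $u$ plus $\delta$. For $u>n_0$, let $\beta_u=m+\delta$.

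Each vertex $v>n_0$ in turn sends out edges $(v,1),\dots,(v,m)$. The edge $(v,j)$ has *tail* $v$, *slot* $j$ and *time* $s=m(v-n_0-1)+j$. Let $k_u(s)$ count the edges of time less than $s$ with *head* $u$. Given the past, $(v,j)$ has head $u$ with probability $w_u(s)/Z_s$, where
$$w_u(s)=\begin{cases}\beta_u+k_u(s),&u<v,\\ \sigma_j+k_v(s),&u=v,\\0,&u>v.\end{cases}$$
For $u<v$ this weight is the current degree of $u$ plus $\delta$. The normalisation is deterministic and satisfies
$$Z_s=\omega s+O(1),\qquad \omega=2+\delta/m>1.\tag{1.1}$$

Let $G_n$ be the resulting multigraph on $[n]$. Its total degree is $V=2mn+O(1)$. The choices $\sigma_j=j(1+\delta/m)$, $\sigma_j=(j-1)(1+\delta/m)$ and $\sigma_j=0$ give models (a), (b) and (d) of [15]. The case $\delta=0$ is the Barabási–Albert model [4]. The walk ignores orientations and leaves a vertex along a uniformly chosen half-edge.

**The Pólya point tree.** The local limit of these models was identified in [7] for $\delta\ge0$, and in [12] and [20, Part I] for all $\delta>-m$. Put $\chi=(m+\delta)/(2m+\delta)$, so that $1-\chi=1/\omega$. Every node has an *age* $a\in(0,1]$, which is its rescaled birth time, and an independent *strength* $\Gamma$ with a Gamma law of rate one.

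- The root $\varnothing$ has a uniform age, strength of shape $m+\delta$, and $m$ older children.
- An older child has strength of shape $m+\delta+1$, and $m$ older children.
- A younger child has strength of shape $m+\delta$, and $m-1$ older children.

The older children of a node have ages $aU^{1/\chi}$, for independent uniform variables $U$. The ages of its younger children form a Poisson process on $[a,1]$ with intensity $(1-\chi)\Gamma a^{\chi-1}x^{-\chi}\,dx$. We orient each edge towards its older endpoint, so that every node has $m$ out-edges.

**Organisation of the paper.** Section 2 states the results, and Section 3 collects three facts from potential theory. Section 4 proves the theorems subject to four statements about the tree and the graph. The statement about the tree is proved in Section 5, and those about the graph in Section 6.

## 2 Main results

For a function $f$ on a locally finite multigraph with degrees $d_x$, put
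$$\mathcal E(f)=\sum_{\text{edges }xy}(f(x)-f(y))^2,\qquad \|f\|^2=\sum_xd_xf(x)^2 .$$
The *conductance* of a rooted tree is the infimum of $\mathcal E(f)$ over finitely supported $f$ equal to $1$ at the root. Let $\mathcal C$ be the conductance of the Pólya point tree. Put $\kappa=2m/(m-1)$, and define $b_n$ as the unique solution of
$$n\,\mathbb E\big[e^{-b_n\mathcal C/(m-1)}\big]=1.\tag{2.1}$$
We write $P_y$ and $E_y$ for the law and expectation of the walk started at $y$, conditionally on $G_n$.

**Theorem 2.1 (Gumbel limit).** *Let $m\ge2$ and $\delta>-m$. For every $x\in\mathbb R$,*
$$\max_{y\in[n]}\Big|P_y\big(\tau\le\kappa n(b_n+x)\big)-e^{-e^{-x}}\Big|\xrightarrow{\ \mathbb P\ }0 .$$
*Moreover, with $\gamma_{\rm E}$ denoting Euler's constant,*
$$\max_{y\in[n]}\Big|\frac{E_y[\tau]}{\kappa n}-b_n-\gamma_{\rm E}\Big|\xrightarrow{\ \mathbb P\ }0 .$$

**Theorem 2.2 (Expansion of the centring).** *There is a continuous function $\Psi=\Psi_{m,\delta}:\mathbb R\to(0,\infty)$ with period $2\log m$ such that*
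$$b_n=\log n-\Psi(\log\log n)\sqrt{\log n}+\frac{\log\log n}{2(m-1)}+O(1).$$
*For each fixed $\delta$ and all sufficiently large $m$, the function $\Psi$ is not constant.*

**Observations.**

1. The centring is deterministic. On the scale $n$, the cover time depends neither on the realisation of $G_n$, nor on the initial graph, nor on the rule for loops.
2. The leading constant does not depend on $\delta$, and hence not on the power-law exponent $3+\delta/m$.
3. The first-order formula $\kappa n\log n$ overestimates the cover time by order $n\sqrt{\log n}$. For large $m$, the difference divided by $n\sqrt{\log n}$ has no limit.

**Idea of the proof.** A vertex of local conductance $C$ is unvisited at time $t$ with probability about $e^{-tC/V}$. The smallest possible value of $\mathcal C$ is $m-1$, the conductance of the $m$-ary tree. The last vertices to be visited therefore have neighbourhoods that are unusually close to $m$-ary trees, and such vertices have density $e^{-\Theta(\sqrt{\log n})}$. Ordinary local convergence cannot detect them, so we prove a version with an error smaller than this density. We then compute the Laplace transform of $\mathcal C$ up to constant factors.

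Several ingredients come from earlier work:

- We combine the Aldous–Brown estimate [2] with the method of moments, as in [6].
- The explicit comparison of neighbourhood densities in the graph and in the tree is the method of [12] and [20, Chapter 4], which we make quantitative.
- The expansion argument is due to Mihail, Papadimitriou and Saberi [17]. It was adapted to general $\delta$, for sets of linear size, in [14] and [20, Chapter 6].
- Extracting a periodic function from an approximate functional equation is classical for branching processes in the Böttcher case; see [8, 18].

## 3 Preliminary results

Constants $c,C>0$ depend only on the model and may change from line to line. We abbreviate "with probability tending to one" to *whp*. For a vertex set $S$, let $\operatorname{vol}(S)$ be its total degree and $\operatorname{cut}(S)$ the number of edges leaving it.

**Lemma 3.1 (Poincaré inequality on trees).** *Consider a locally finite oriented tree in which all nodes but at most one have at least two out-edges. Then $\|f\|^2\le18\,\mathcal E(f)$ whenever $\|f\|<\infty$.*

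*Proof.* A finite nonempty set $S$ spans $e(S)\le|S|-1$ edges, and at least $2(|S|-1)$ edges have their tail in $S$. Hence $\operatorname{cut}(S)\ge e(S)$ and $\operatorname{vol}(S)\le3\operatorname{cut}(S)$. For finitely supported $f$, apply this to the level sets of $f^2$ and use Cauchy–Schwarz:
$$\|f\|^2\le3\sum_{xy}|f(x)^2-f(y)^2|\le3\sqrt{2\mathcal E(f)}\,\|f\|.$$
The general case follows by approximation, since $\mathcal E(f)\le2\|f\|^2$. ∎

On such a tree, $\mathcal E$ and $\|\cdot\|^2$ are equivalent. The conductance is therefore attained by a unique $h$ with $\|h\|<\infty$, called the *voltage*. By orthogonality,
$$\mathcal E(f)=\mathcal E(h)+\mathcal E(f-h)\qquad\text{if }\|f\|<\infty\text{ and }f=1\text{ at the root}.\tag{3.1}$$

Throughout the paper we use the scales
$$\varepsilon=(\log n)^{-3},\qquad D=(\log n)^7,\qquad r=\lceil(\log\log n)^2\rceil,\qquad\eta=e^{-(\log n)^{2/3}}.$$
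A vertex is *light* if its degree is at most $D$. For light $v$, let $B_j(v)$ be the set of vertices joined to $v$ by a path of at most $j$ edges, all of whose vertices are light. Then $|B_j(v)|\le D^{j+1}$. Define the *local conductance*
$$\mathcal C_r(v)=\min\{\mathcal E(f):f(v)=1,\ \operatorname{supp}f\subseteq B_r(v)\}\le d_v .$$

**Lemma 3.2 (Localisation).** *Fix $\gamma,K>0$ and let $n$ be large. Suppose that a locally finite multigraph satisfies $\mathcal E(g)\ge\gamma\|g\|^2$ whenever $\operatorname{vol}(\operatorname{supp}g)\le D$. Let $f=1$ on a nonempty set $A$, with $\|f\|^2\le K$. Then some function $g$, supported in $\bigcup_{v\in A}B_r(v)$ and equal to $1$ on $A$, satisfies $\mathcal E(g)\le(1-\varepsilon)^{-4}\mathcal E(f)$.*

*Proof.* The truncation $(f-\varepsilon)_+/(1-\varepsilon)$ has energy at most $(1-\varepsilon)^{-2}\mathcal E(f)$. Its support $S$ has volume at most $K\varepsilon^{-2}\le D$, so all vertices of $S$ are light.

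Among functions supported in $S$ and equal to $1$ on $A$, the energy is minimised by
$$h(x)=P_x(\text{the walk hits }A\text{ before leaving }S).$$
The transition matrix restricted to $S$ is self-adjoint with nonnegative entries. Its norm is thus its largest eigenvalue, which is at most $1-\gamma$. If $x\notin\bigcup_{v\in A}B_r(v)$, then $h(x)$ is at most the probability of remaining in $S$ for $r$ steps. Hence $h(x)\le(1-\gamma)^r\sqrt D\le\varepsilon$. Take $g=(h-\varepsilon)_+/(1-\varepsilon)$. ∎

Now consider a finite multigraph with total degree $V$ and stationary law $\pi$. Its spectral gap is at least $\gamma$ if $\mathcal E(f)\ge\gamma\|f-\pi f\|^2$ for all $f$. In that case $\mathcal E(g)\ge\frac\gamma2\|g\|^2$ whenever $\operatorname{vol}(\operatorname{supp}g)\le V/2$, by Cauchy–Schwarz.

For a nonempty proper subset $A$, define
$$\operatorname{cap}(A)=\min\{\mathcal E(f):f=1\text{ on }A,\ \pi f=0\}.$$
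If $0\le f\le1$ and $f=1$ on $A$, then the gap and the test function $(f-\pi f)/(1-\pi f)$ give
$$\gamma\operatorname{vol}(A)\le\operatorname{cap}(A)\le\frac{\mathcal E(f)}{(1-\operatorname{vol}(\operatorname{supp}f)/V)^2}.\tag{3.2}$$
Let $T_A$ be the hitting time of $A$ by the rate-one continuous-time walk. Let $\lambda_A$ be the minimum of $\mathcal E(g)/\|g\|^2$ over nonzero $g$ vanishing on $A$. The second estimate below is from [2].

**Lemma 3.3 (Hitting times).** *If the spectral gap is at least $\gamma$, then*
$$\frac{\operatorname{cap}(A)}{V+\operatorname{cap}(A)/\gamma}\le\lambda_A\le\frac{\operatorname{cap}(A)}V,\qquad\Big(1-\frac{\lambda_A}\gamma\Big)e^{-\lambda_At}\le P_\pi(T_A>t)\le e^{-\lambda_At}.$$

*Proof.* The minimiser defining $\lambda_A$ can be taken nonnegative, so we may restrict to $\pi g=1$. For such $g$, the quantity $\|g\|^2=V+\|g-1\|^2$ lies between $V$ and $V+\mathcal E(g)/\gamma$. Substituting $f=1-g$ gives the first estimate.

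The spectral expansion of the killed walk writes $P_\pi(T_A>t)$ as $\sum_ip_ie^{-\lambda_it}$, with $p_i\ge0$, $\sum_ip_i\le1$ and $\lambda_i\ge\lambda_A$. The minimiser $g$ contributes the coefficient
$$V/\|g\|^2=1-\|g-1\|^2/\|g\|^2\ge1-\lambda_A/\gamma.\qquad∎$$

## 4 Gumbel limit of the cover time

We first state the four inputs and deduce the main theorems from them. Put
$$L(\theta)=\mathbb E\big[e^{-\theta(\mathcal C-(m-1))}\big].$$

**Proposition 4.1 (Laplace transform of the conductance).** *Almost surely $\mathcal C\ge m-1$. There is a concave nondecreasing function $\Lambda:(0,\infty)\to(0,\infty)$ with $\Lambda(m^2\theta)=m\Lambda(\theta)$ such that, for $\theta\ge1$,*
$$\log L(\theta)=-\Lambda(\theta)+\frac{\log\theta}{2(m-1)}+O(1).$$
*For fixed $\delta$ and all large $m$, the function $\Lambda(\theta)/\sqrt\theta$ is not constant.*

**Proposition 4.2 (Spectral gap).** *There is $\gamma>0$ such that whp $G_n$ has spectral gap at least $\gamma$.*

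Call a light vertex $v$ *regular* if $B_{r^2}(v)$ contains no initial vertex and induces a tree. Loops and double edges count as cycles.

**Lemma 4.3 (Few irregular vertices).** *Whp at most $\exp((\log\log n)^6)=n^{o(1)}$ light vertices are not regular.*

**Proposition 4.4 (Quantitative local convergence).** *Let $\xi(v)\in[0,1]$ be a measurable function of $(d_v,\mathcal C_r(v))$ for light $v$, and let $\xi(v)=0$ otherwise. Uniformly over such functions,*
$$\mathbb E\Big[\Big(\frac1n\sum_{v\in[n]}\xi(v)-\mathbb E\,\xi(\varnothing)\Big)^2\Big]=O(\eta).$$

The scaling and monotonicity of $\Lambda$ give $\Lambda(\theta)\le C\sqrt\theta$. It follows that
$$L(\theta)\ge e^{-C\sqrt\theta}\quad(\theta\ge1),\qquad\lim_{\theta\to\infty}\frac{L(\theta+x)}{L(\theta)}=1\quad(x\in\mathbb R).\tag{4.1}$$
Indeed, for $x\ge0$ and a large constant $K$, the ratio lies between $e^{-xK/\sqrt\theta}\big(1-e^{-K\sqrt\theta}/L(\theta)\big)$ and $1$. Negative $x$ follow by shifting $\theta$.

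*Proof of Theorem 2.2 subject to Proposition 4.1.* Equation (2.1) reads
$$b_n=\log n+\log L\big(b_n/(m-1)\big).$$
Since $L\le1$, (4.1) gives $b_n=\log n-O(\sqrt{\log n})$. By concavity, $\Lambda$ has slope at most $\Lambda(\theta)/\theta\le C/\sqrt\theta$ on $[\theta,\infty)$. Therefore
$$\Lambda\Big(\frac{b_n}{m-1}\Big)=\Lambda\Big(\frac{\log n}{m-1}\Big)+O(1).$$
The theorem follows with $\Psi(y)=e^{-y/2}\Lambda(e^y/(m-1))$. ∎

### 4.1 Capacities of small sets

For the rest of this section we work on the events of Proposition 4.2 and Lemma 4.3. Put $D_0=\max\{18(m+1),\,2(m-1)/\gamma\}$, and let $\mathcal W$ be the set of regular vertices of degree at most $D_0$.

Two vertices $u,v\in\mathcal W$ are *close* if $u\in B_{2r+1}(v)$. This relation is symmetric. The *clusters* of a set $A\subseteq\mathcal W$ are its connected components under it.

**Lemma 4.5 (Capacity estimates).** *Every $v\in\mathcal W$ satisfies $\mathcal C_r(v)\ge m-1$. Fix $k$, and let $A\subseteq\mathcal W$ have $k$ elements. If $A_1$ is the union of its singleton clusters and $\ell$ is the number of its other clusters, then*
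$$\operatorname{cap}(A)\ge\sum_{v\in A_1}\mathcal C_r(v)+\tfrac32(m-1)\ell-O(\varepsilon).$$
*If $\ell=0$, then $\operatorname{cap}(A)=\sum_{v\in A}\mathcal C_r(v)+O(\varepsilon)$.*

*Proof.* Let $S$ induce a tree without initial vertices, and let $g$ be supported in $S$. Take an edge $e$ with tail $x\in S$. Send a unit flow along $e$, and split it evenly among the $m$ out-edges at each vertex reached, until it leaves $S$. No vertex of $S$ is reached twice, so the flow has energy at most $\sum_{j\ge0}m^{-j}=m/(m-1)$. The sum over edges of the flow times the decrement of $g$ equals $g(x)$. By Cauchy–Schwarz, the edges used by the flow contribute at least $\frac{m-1}mg(x)^2$ to $\mathcal E(g)$.

The flows started along the $m$ out-edges of one vertex use disjoint sets of edges. This proves $\mathcal C_r(v)\ge m-1$.

Suppose next that $g(u)=g(v)=1$ with $u>v$. The flows from $v$ avoid $u$, so all their edges have tails in the component of $S\setminus\{u\}$ containing $v$. At least $m-1$ out-edges of $u$ do not lead into this component. We obtain $2m-1$ edge-disjoint flows, whence
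$$\mathcal E(g)\ge(2m-1)\frac{m-1}m\ge\frac32(m-1).\tag{4.2}$$

By (3.2) with $f=\mathbf 1_A$, the capacity of $A$ is bounded. By the gap, so is the norm of its minimiser. Lemma 3.2 therefore provides $g$, equal to $1$ on $A$ and supported in $\bigcup_{v\in A}B_r(v)$, with $\mathcal E(g)\le\operatorname{cap}(A)+O(\varepsilon)$.

The parts of this union belonging to different clusters are disjoint and nonadjacent. Thus $\mathcal E(g)$ is the sum of the energies of the corresponding restrictions of $g$. A singleton $\{v\}$ contributes at least $\mathcal C_r(v)$. For a larger cluster containing $v$, the restriction is supported in $B_{r^2}(v)$ once $n$ is large, so (4.2) applies.

For the upper bound when $\ell=0$, apply (3.2) to the sum of the minimisers defining $\mathcal C_r(v)$, $v\in A$. Its support has volume $n^{o(1)}$. ∎

### 4.2 Concluding the proof

*Proof of Theorem 2.1 subject to Propositions 4.1, 4.2, 4.4 and Lemma 4.3.* Until the final step the walk runs in continuous time. Put
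$$t_x=\kappa n(b_n+x),\qquad\theta_x=\frac{b_n+x}{m-1},\qquad x_n=2\log\log n,\qquad\mu(x)=\sum_{v\in\mathcal W}e^{-\theta_x\mathcal C_r(v)}.$$
Note that $t_x/V=\theta_x(1+O(1/n))$.

**Convergence of $\mu(x)$.** Fix $x$, and apply Proposition 4.4 to
$$\xi(v)=\mathbf 1_{\{d_v\le D_0\}}\exp\big(-\theta_x(\mathcal C_r(v)-m+1)_+\big).$$
If $d_\varnothing\le D_0$, then Lemmas 3.1 and 3.2 give $\mathcal C\le\mathcal C_r(\varnothing)\le\mathcal C+O(\varepsilon)$. If $d_\varnothing>D_0$, then $\mathcal C\ge d_\varnothing/18\ge m+1$. Together with (4.1), this shows that $\mathbb E\,\xi(\varnothing)=(1+o(1))L(\theta_x)$.

By (4.1) we also have $\eta=o(L(\theta_x)^2)$. Hence $\sum_v\xi(v)=(1+o_{\mathbb P}(1))nL(\theta_x)$, which is $n^{1-o(1)}$. Irregular vertices contribute at most $n^{o(1)}$ to this sum. Since $e^{b_n}=nL(\theta_0)$, we conclude that
$$\mu(x)=(1+o_{\mathbb P}(1))\,e^{-x}\frac{L(\theta_x)}{L(\theta_0)}\xrightarrow{\ \mathbb P\ }e^{-x}.\tag{4.3}$$

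**Vertices outside $\mathcal W$.** By (3.2) and Lemma 3.3, every vertex has $\lambda_v\ge\gamma/(V+1)$. If $d_v>D_0$, then $\lambda_v\ge(2-o(1))(m-1)/V$. For fixed $x$ it follows that
$$\sum_{v\notin\mathcal W}e^{-\lambda_vt_x}\le n^{-1+o(1)}+n^{-\gamma/(m-1)+o(1)}=o(1).\tag{4.4}$$

**Factorial moments.** Let $Y_x$ count the vertices of $\mathcal W$ not visited by time $t_x$. For fixed $k$ and uniformly in $|x|\le x_n$, we claim that
$$E_\pi[Y_x(Y_x-1)\cdots(Y_x-k+1)]=\big(1+O(\log^{-2}n)\big)\mu(x)^k+O\big(n^{-1/3}(1+\mu(x))^k\big).\tag{4.5}$$
The left side is the sum of $P_\pi(T_A>t_x)$ over ordered $k$-tuples $A$ of distinct vertices of $\mathcal W$.

By Lemmas 3.3 and 4.5, a tuple without close pairs contributes
$$\big(1+O(\log^{-2}n)\big)\prod_{v\in A}e^{-\theta_x\mathcal C_r(v)}.$$
Each vertex is close to $n^{o(1)}$ others, and each factor in this product is at most $n^{-1+o(1)}$. The sum of the products thus differs from $\mu(x)^k$ by at most $n^{-1+o(1)}\mu(x)^{k-1}$.

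For the remaining tuples, fix the partition of the $k$ positions into clusters. Summing over a singleton gives a factor of at most $\mu(x)$. A larger cluster can be chosen in at most $n^{1+o(1)}$ ways, and carries the factor $e^{-3(b_n+x)/2}=n^{-3/2+o(1)}$. This proves (4.5).

By (4.3), (4.5) and the method of moments, the conditional law of $Y_x$ converges in probability to the Poisson law with mean $e^{-x}$. Combining this with (4.4) gives
$$P_\pi(\tau\le t_x)\xrightarrow{\ \mathbb P\ }e^{-e^{-x}}.\tag{4.6}$$

**Tail bounds.** By Lemmas 3.3 and 4.5, (4.3) and (4.4), whp $\sum_ve^{-\lambda_vt_0}\le2$ and $\mu(0)\ge1/2$. Since $\kappa n\lambda_v\ge c$ for all $v$, a union bound gives
$$P_\pi(\tau>t_x)\le2e^{-cx}\qquad(x\ge0).\tag{4.7}$$
For $x\geq 0$ we have $\mu(-x)\ge e^x\mu(0)$, because $\mathcal C_r\ge m-1$ on $\mathcal W$. Chebyshev's inequality and (4.5) yield
$$P_\pi(\tau\le t_{-x})\le P_\pi(Y_{-x}=0)\le Ce^{-x}\qquad(0\le x\le x_n).\tag{4.8}$$

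**Arbitrary starting points.** Let $s=\log^2n$. The gap implies that the transition kernel satisfies
$$|p_s(y,z)/\pi(z)-1|\le Ve^{-\gamma s}\le n^{-10}.$$
In particular $P_y(\tau>t+s)\le2P_\pi(\tau>t)$, so (4.7) holds under every $P_y$ with a larger prefactor.

Let $\tau'$ be the cover time of the walk shifted by $s$, so that $\tau\le s+\tau'$. If $t\ge t_{-x_n}$ and $\tau\le t<s+\tau'$, then some vertex visited during $[0,s]$ is not visited during $[2s,t]$. This has probability at most $2(s+1)\max_ve^{-\lambda_v(t-2s)}\le n^{-c}$. Hence
$$|P_y(\tau\le t)-P_\pi(\tau\le t-s)|\le n^{-c}\qquad(t\ge t_{-x_n}).$$
Therefore (4.6) and (4.8) also hold under $P_y$, uniformly in $y$.

For $x_n\le x\le b_n$, monotonicity gives $P_y(\tau\le t_{-x})\le C\log^{-2}n$. The integral of this bound over that range is $o(1)$. We may thus integrate the distribution functions, and find that $E_y[\tau]/(\kappa n)-b_n$ converges in probability to the Gumbel mean $\gamma_{\rm E}$, uniformly in $y$.

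**Discrete time.** The continuous cover time is a sum of independent unit exponentials, whose number is the discrete cover time. The two cover times therefore have the same mean. Their difference has second moment $O(n\log n)=o(n^2)$, so both assertions transfer. ∎

## 5 Laplace transform of the conductance

In this section we prove Proposition 4.1. We let the tree grow in time and estimate the resulting increase of its conductance from both sides.

### 5.1 The growing tree

Call $(1-\chi)\log(1/a)$ the *lifetime* of a node of age $a$, and put $\nu=\chi/(1-\chi)=1+\delta/m$. In these coordinates the tree has the following description.

- The root has an exponential lifetime of rate $\omega$.
- The lifetime of an older child exceeds that of its parent by an independent exponential of rate $\nu$.
- A node with lifetime $t$ and strength $\Gamma$ has younger children with lifetimes $t-s$. Here $s$ ranges over the points in $[0,t]$ of a Poisson process with intensity $\Gamma e^s\,ds$.

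Extend these Poisson processes to $[0,\infty)$, and let all lifetimes increase at unit speed. This defines an increasing family of trees $\mathcal T(t)$, $t\ge0$, in which the root has lifetime $t$. Let $X(t)$ be the conductance of $\mathcal T(t)$ minus $m-1$.

We allow the strength of the root to have shape $m+\delta$ or $m+\delta+1$. The law of $\mathcal T(0)$ is the same in both cases. With the first shape and an independent exponential time of rate $\omega$, we obtain $\mathcal C-(m-1)$. With the second shape and rate $\nu$, we obtain a variable that we call $\bar X$. Put
$$F(\theta)=\mathbb E\,e^{-\theta X(0)},\qquad\bar F(\theta)=\mathbb E\,e^{-\theta\bar X}.$$

The root of $\mathcal T(0)$ has only its $m$ older children. By the series and parallel laws,
$$X(0)=\sum_{i=1}^m\phi(\bar X_i),\qquad\phi(x)=\frac{m-1+x}{m+x}-\frac{m-1}m=\frac x{m(m+x)},\tag{5.1}$$
where the $\bar X_i$ are independent copies of $\bar X$. In particular $X(0)\le1$.

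A *branch* at $v$ consists of $v$, one younger child of $v$, and all descendants of that child. Lemma 3.1 applies to every branch. The nodes reached from the root by older steps alone form an $m$-ary tree $\mathbb O$. It has conductance $m-1$ and voltage $h_0(v)=m^{-|v|}$, where $|v|$ is the generation of $v$. Hence $X(t)\ge0$, which proves $\mathcal C\ge m-1$.

Let $h$ be the voltage of $\mathcal T(0)$. Applying (3.1) on $\mathbb O$ shows that $X(0)$ is the energy of $h-h_0$ on $\mathbb O$, plus the energy of $h$ on the branches attached to $\mathbb O$. Lemma 3.1 then gives
$$\sum_{v\in\mathbb O}(h(v)-h_0(v))^2+\sum_{\text{edges }xy\text{ not in }\mathbb O}\big(h(x)^2+h(y)^2\big)\le18X(0).\tag{5.2}$$

For $v\in\mathcal T(0)$, let $N_v(t)$ be the number of branches that $v$ acquires during $(0,t]$. Let $\alpha_v$ be the shape of its strength plus its number of younger children in $\mathcal T(0)$. Condition on $\mathcal T(0)$ and its lifetimes $t_v$, but not on the strengths. The strengths are then independent Gamma variables with shapes $\alpha_v$ and rates $e^{t_v}$. So the $N_v(t)$ are conditionally independent, with
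$$\mathbb P(N_v(t)=0\mid\mathcal T(0))=e^{-\alpha_vt},\qquad\mathbb E[N_v(t)\mid\mathcal T(0)]=\alpha_v(e^t-1).\tag{5.3}$$
We always have $\alpha_v\le Cd_v$, and $\alpha_v\ge1$ when $v$ is an older child.

**Lemma 5.1 (Increase of the conductance).** *For all $t\ge0$,*
$$\frac1{36}\sum_{v:\,N_v(t)\ge1}h(v)^2\le X(t)-X(0)\le\sum_vN_v(t)h(v)^2 .$$

*Proof.* For the upper bound, extend $h$ by zero to $\mathcal T(t)$. For the lower bound, let $f$ be the voltage of $\mathcal T(t)$. Apply (3.1) on $\mathcal T(0)$, and Lemma 3.1 on $\mathcal T(0)$ and on each new branch. This gives
$$X(t)-X(0)\ge\frac1{18}\sum_{v\in\mathcal T(0)}(f(v)-h(v))^2+\frac1{18}\sum_{v:\,N_v(t)\ge1}f(v)^2 .$$
Now use $(f-h)^2+f^2\ge h^2/2$. ∎

**Lemma 5.2 (Short times).** *For $\theta\ge1$ and $0\le t\le1$,*
$$\mathbb E\big[e^{-\theta(X(t)-X(0))}\mid\mathcal T(0)\big]\ge\exp\big(-Ct(\sqrt\theta+\theta X(0))\big).$$

*Proof.* By (5.3) and Jensen's inequality, for $\lambda\ge0$,
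$$\mathbb E[e^{-\lambda N_v(t)}\mid\mathcal T(0)]\ge e^{-2t\alpha_v\min(1,\lambda)}.$$
By Lemma 5.1, the expectation in question is therefore at least $\exp\big(-Ct\sum_vd_v\min(1,\theta h(v)^2)\big)$.

Split each degree into edges inside and outside $\mathbb O$, and use
$$\min(1,\theta h^2)\le2\min(1,\theta h_0^2)+2\theta(h-h_0)^2\qquad\text{on }\mathbb O.$$
By (5.2),
$$\sum_vd_v\min(1,\theta h(v)^2)\le C\sum_{j\ge0}m^j\min(1,\theta m^{-2j})+C\theta X(0)\le C\big(\sqrt\theta+\theta X(0)\big).\qquad∎$$

### 5.2 An approximate functional equation

Write $\psi=-\log\bar F$. The symbol $\asymp$ denotes equality up to constant factors, uniformly in $\theta\ge1$. Such relations are automatic on bounded intervals, so we may take $\theta$ large when proving them.

**Lemma 5.3 (Comparison of the transforms).** *We have*
$$L(\theta)\asymp\bar F(\theta)\asymp\theta^{-1/2}F(\theta),\qquad F(\theta)\asymp\bar F(\theta/m^2)^m .$$

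*Proof.* **A rough lower bound.** Lemma 5.2 with $t\le1/\theta$, together with $X(0)\le1$, gives $\bar F(\theta)\ge cF(\theta)/\theta$. Since $\phi(x)\le x/m^2$, (5.1) gives
$$F(\theta)\ge\bar F(\theta/m^2)^m.\tag{5.4}$$
Thus $\psi(m^2\theta)\le m\psi(\theta)+\log\theta+C$, and $m^{-j}\psi(m^{2j})$ is bounded in $j$. By monotonicity there is $C_0$ such that
$$F(\theta)\ge\bar F(\theta)\ge e^{-C_0\sqrt\theta}\qquad(\theta\ge1).\tag{5.5}$$
Put $K=C_0+2$ and $\mathcal G=\{X(0)\le K/\sqrt\theta\}$. Then
$$\mathbb E\big[e^{-\theta X(0)};\mathcal G^c\big]\le e^{-K\sqrt\theta}\le\frac{F(\theta)}{2\sqrt\theta}.\tag{5.6}$$

**Lower bound on $L$ and $\bar F$.** On $\mathcal G$ and for $t\le\theta^{-1/2}$, the bound in Lemma 5.2 is at least a positive constant. By (5.6), $\mathbb E\,e^{-\theta X(t)}\ge cF(\theta)$ for these $t$. Averaging over the lifetime of the root shows that $L(\theta)$ and $\bar F(\theta)$ are at least $c\theta^{-1/2}F(\theta)$.

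**Upper bound on $L$ and $\bar F$.** Let $j\ge1$ be the largest integer with $m^j\le\sqrt\theta/(144K)$. On $\mathcal G$, (5.2) shows that at most $72X(0)m^{2j}\le m^j/2$ nodes in generation $j$ of $\mathbb O$ have $h(v)<m^{-j}/2$.

Each of the other nodes in that generation satisfies $\theta h(v)^2/36\ge1$. By (5.3), each acquires a branch by time $t$ with probability at least $1-e^{-t}$, independently. Hence, on $\mathcal G$, Lemma 5.1 gives
$$\mathbb E\big[e^{-\theta(X(t)-X(0))}\mid\mathcal T(0)\big]\le\big(1-(1-e^{-1})(1-e^{-t})\big)^{m^j/2}\le e^{-c\sqrt\theta\min(t,1)}.$$
The average of the right side over an exponential time is $O(\theta^{-1/2})$. The event $\mathcal G^c$ is covered by (5.6). This proves the first assertion.

**Linearising $\phi$.** We have $\phi(x)\ge x/m^2-x^2/m^3$. Put $K'=2m^2C_0$. If $\bar X\le K'/\sqrt\theta$, then $\theta\phi(\bar X)\ge\theta\bar X/m^2-C$. Otherwise, for large $\theta$, monotonicity of $\phi$ gives $\theta\phi(\bar X)\ge C_0\sqrt\theta$. By (5.5),
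$$F(\theta)^{1/m}=\mathbb E\,e^{-\theta\phi(\bar X)}\le C\bar F(\theta/m^2)+e^{-C_0\sqrt\theta}\le(C+1)\bar F(\theta/m^2).$$
Together with (5.4), this proves the second assertion. ∎

*Proof of Proposition 4.1.* Put $\tilde\psi(\theta)=\psi(\theta)+\frac{\log\theta}{2(m-1)}$. Lemma 5.3 gives $\psi(m^2\theta)=m\psi(\theta)+\frac12\log\theta+O(1)$, or equivalently
$$\tilde\psi(m^2\theta)=m\tilde\psi(\theta)+O(1)\qquad(\theta\ge1).$$
Summing a geometric series shows that
$$\Lambda(\theta):=\lim_{j\to\infty}m^{-j}\tilde\psi(m^{2j}\theta)=\lim_{j\to\infty}m^{-j}\psi(m^{2j}\theta)\tag{5.7}$$
exists for all $\theta>0$, and that $\Lambda=\tilde\psi+O(1)$ on $[1,\infty)$. Since $L\asymp\bar F$, this is the stated expansion.

The scaling relation is immediate from (5.7), and $\Lambda$ inherits concavity and monotonicity from $\psi$. As $\tilde\psi(\theta)\to\infty$, the function $\Lambda$ is positive for large $\theta$. By scaling it is positive everywhere.

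It remains to prove that $\Lambda(\theta)/\sqrt\theta$ is not constant for large $m$. In the rest of this proof $\delta$ is fixed, and $c,C$ do not depend on $m$. We work in the tree defining $\bar X$. For $v\in\mathbb O$, let $m-1+X_v$ be the conductance of the subtree rooted at $v$.

**Upper bound at $\theta=1$.** Consider the event that no node in generations $0,\dots,j$ of $\mathbb O$ has a younger child. On this event, repeated use of (5.1) gives $\bar X\le m^{-j}$. Given the lifetimes, the event has probability $\prod_ve^{-(m+\delta+1)t_v}$. Integrating over the independent exponential increments gives the probability
$$\prod_{v\in\mathbb O,\ |v|\le j}\Big(1+\frac{(m+\delta+1)s_v}\nu\Big)^{-1}\ge\prod_{i=0}^j(1+4m^{i+1})^{-m^{j-i}}\ge e^{-Cm^j\log m}.$$
Here $s_v\le2m^{j-|v|}$ counts $v$ and its descendants in $\mathbb O$ up to generation $j$. Hence $\psi(m^{2j})\le Cm^j\log m$, and so $\Lambda(1)\le C\log m$.

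**Lower bound at $\theta=1/m$.** Put $R_v=1/(m-1+X_v)$ and
$$Q_v=(m-1)^2\Big(\frac1{m-1}-R_v\Big)=\frac{(m-1)X_v}{m-1+X_v}\le X_v .$$
The parallel law and the inequality between harmonic and arithmetic means give $R_v\le m^{-2}\sum_w(1+R_w)$, where $w$ ranges over the older children of $v$. Equivalently, $Q_v\ge m^{-2}\sum_wQ_w$. Thus
$$\bar X\ge m^{-2j}\sum_{v\in\mathbb O,\ |v|=j}Q_v.$$
The subtrees rooted in generation $j$ are independent given the lifetimes of their roots. Each such lifetime is at least its own last exponential increment. Since conductance increases with time, (5.7) yields
$$\Lambda(\theta)\ge-\log\mathbb E\,e^{-\theta Q},\qquad Q=\frac{(m-1)\bar X}{m-1+\bar X}.$$
The root has lifetime at least $1$ with probability $e^{-\nu}$, which tends to $e^{-1}$ as $m\to\infty$. Given this, it has at least $m$ younger children with probability tending to one. Each branch has conductance at least $1/18$. Hence $\mathbb P(Q\ge cm)\ge1/4$ for large $m$, and $\Lambda(1/m)\ge c$.

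So $\Lambda(\theta)/\sqrt\theta$ is at least $c\sqrt m$ at $\theta=1/m$ and at most $C\log m$ at $\theta=1$. These values differ when $m$ is large. ∎

## 6 Expansion and local structure of the graph

Let $N=m(n-n_0)$ be the number of non-initial edges. By (1.1), an edge with tail $v$ has normalisation $Z_s\ge cv$.

### 6.1 The spectral gap

*Proof of Proposition 4.2.* It suffices to show that whp $\operatorname{cut}(S)\ge c|S|$ for all $S$ with $|S|\le n/2$. Indeed, $S$ spans at most $C|S|$ edges, so this implies $\operatorname{cut}(S)\ge c\operatorname{vol}(S)$. Cheeger's inequality [16] states that the gap is at least $\Phi^2/2$, where
$$\Phi=\min_S\frac{\operatorname{cut}(S)}{\min(\operatorname{vol}(S),\operatorname{vol}(S^c))}.$$
Below we choose $\alpha\le1/4$ small, and then $k_0$ large.

**Sets with $k_0\le k\le n/2$ vertices.** Fix such a set $S$, and a set $A$ of at most $\alpha k$ edge times. We bound the probability that the non-initial edges crossing the cut are exactly those in $A$. Let $K_1$ and $K_2$ count the non-initial edges outside $A$ with tail in $S$ and in $S^c$, respectively.

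Take the $\ell$-th edge outside $A$, and suppose that it is the $i$-th such edge with tail on its side of the cut. Assume that all earlier edges have behaved as prescribed. Then at most $i+|A|$ of the edges so far have their tail on this side, and at most $i+|A|$ have their head there.

For a suitable integer constant $C_1$, the total weight of this side is thus at most $\omega(i+b)$, where $b=\lfloor\alpha k\rfloor+C_1$. The normalisation is at least $\omega(\ell-C_1)$. For $\ell\le C_1$ we bound the conditional probability by $1\le i+b$. The probability in question is therefore at most
$$\frac{\prod_{i\le K_1}(i+b)\prod_{i\le K_2}(i+b)}{(K_1+K_2-C_1)!}\le N^{C_1}\binom{N+b}b^2\binom{K_1+K_2}{K_1}^{-1}.$$
There are at most $\binom{N+b}b$ choices of $A$.

Let $H(p,q)=p\log\frac{p+q}p+q\log\frac{p+q}q$. This function is increasing in each variable and homogeneous of degree one. It satisfies
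$$\frac{e^{H(p,q)}}{p+q+1}\le\binom{p+q}p\le e^{H(p,q)}.$$
Write $H=H(k,n-k)\ge k\log(n/k)$. For $k_0$ large we have $K_1\ge3k/2$, $K_2\ge3(n-k)/2$ and $b\le2\alpha k$. For $\alpha$ small it follows that
$$\binom{K_1+K_2}{K_1}\ge\frac{e^{3H/2}}{N+1},\qquad\binom{N+b}b\le\Big(\frac{emn}{\alpha k}\Big)^{2\alpha k}\le e^{H/24}.$$
Summing over $S$ and $A$, the probability that some $k$-set has $\operatorname{cut}(S)\le\alpha k$ is at most $(N+1)^{C_1+1}e^{-3H/8}$. Since $H\ge k_0\log(n/k_0)$, this is at most $n^{-2}$ for large $k_0$. We may therefore sum over $k$.

**Sets with fewer than $k_0$ vertices.** It is enough to exclude components of this size. If $U$ is such a component, then its total weight is bounded at all times, and every edge with tail in $U$ has its head in $U$. For given $U$, this has probability at most $\prod_{v\in U,\,v>n_0}C/v^2$, because $m\ge2$. The sum of these bounds over all $U$ with $\max U>M$ is $O(1/M)$.

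For fixed $M$, whp every vertex of $[M]$ receives an edge from outside $[M]$, because $\sum_s1/Z_s=\infty$. Letting $n\to\infty$ and then $M\to\infty$ completes the proof. ∎

### 6.2 Short cycles

*Proof of Lemma 4.3.* If a light vertex $v$ is not regular, then $B_{r^2}(v)$ contains an initial vertex, or a cycle of length at most $2r^2+1$ on non-initial light vertices.

A cycle of length $\ell$ is specified by its vertices $v_1,\dots,v_\ell$ and the slots of its edges. While its prescribed head is light, an edge with tail $u$ chooses that head with conditional probability at most $CD/u$. The tail is the larger endpoint, and $\max(v_i,v_{i+1})\ge\sqrt{v_iv_{i+1}}$. The expected number of light cycles of length $\ell$ is thus at most
$$(CD)^\ell\sum_{v_1,\dots,v_\ell}\prod_i\frac1{v_i}\le(CD\log n)^\ell .$$
Each light vertex belongs to at most $D^{r^2+1}$ of the sets $B_{r^2}(v)$. So the expected number of irregular light vertices is at most $\exp(O((\log\log n)^5))$. Markov's inequality completes the proof. ∎

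### 6.3 Quantitative local convergence

*Proof of Proposition 4.4.* We first give slots to the edges of the Pólya point tree. For a younger child, the edge to its parent receives a uniform slot in $[m]$. At every node, the edges to its older children receive the available slots in order.

**The exploration.** In either the graph or the tree, *opening* a vertex reveals its label or age. It also reveals all its in-edges, together with their slots and the labels or ages of their tails. Open the root, and proceed breadth first: whenever an opened vertex is light and has depth less than $r$, open all its neighbours. At most $D^{r+1}$ vertices are opened.

Run this exploration from two independent uniform vertices $o_1,o_2$ of $G_n$, and also in two independent Pólya point trees. Its *record* consists of the two roots, the set $S$ of opened vertices, and the list $\mathcal H$ of all edges with head in $S$. The tails of listed edges count as vertices of the record, even when they are not opened. In the trees, we replace each age $a$ by the label $\lceil na\rceil$.

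A record arising from the two trees is *tame* if it has at most $n^{0.01}$ vertices, whose labels are distinct and at least $n^{0.99}$. Such a record has $|\mathcal H|+2$ vertices. It determines the degrees of the opened vertices and all edges between them, and hence the values of $\xi$ at both roots.

**The trees usually give a tame record.** Each opening uses a fresh strength $\Gamma$ and at most one fresh uniform variable $U$. Since $D^{r+1}\le1/\eta$, with probability $1-O(\eta)$ all these variables satisfy $U\ge\eta^2$ and $\Gamma\le\eta^{-2}$. We stop the exploration at the first violation.

Until then, all ages are at least $a_0=\eta^{2(r+1)/\chi}=n^{-o(1)}$. All Poisson intensities, and all conditional age densities on $[a_0,1]$, are at most $\eta^{-2}/a_0=n^{o(1)}$. The expected number of revealed vertices is therefore $n^{o(1)}$, and this number exceeds $n^{0.01}$ with probability at most $n^{-0.01+o(1)}$. As long as it does not, each opening produces a repeated label with probability at most $n^{-0.99+o(1)}$. Thus the record is tame with probability $1-O(\eta)$.

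**The probability of a tame record in the trees.** Write $(z)_k=z(z+1)\cdots(z+k-1)$. Consider an opened node of age $a$ whose strength has shape $z$. The density for its younger children to have exactly the ages $y_1<\dots<y_k$, with prescribed slots, is
$$\mathbb E\big[\Gamma^ke^{-\Gamma(a^{\chi-1}-1)}\big]\prod_{i=1}^k\frac{(1-\chi)a^{\chi-1}y_i^{-\chi}}m=(z)_k\,a^{(1-\chi)z}\prod_{i=1}^k\frac{y_i^{-\chi}}{2m+\delta}.$$
For $z=m+\delta$, the power of $a$ is $a^{m\chi}$. An older child of a node of age $y$ has $z=m+\delta+1$, and its own age has density $\chi a^{\chi-1}y^{-\chi}$. These factors combine as
$$\chi a^{\chi-1}y^{-\chi}\,(m+\delta+1)_k\,a^{m\chi+1-\chi}=(m+\delta)_{k+1}\,a^{m\chi}\,\frac{y^{-\chi}}{2m+\delta}.$$

Let $k_u$ be the in-degree of $u\in S$, and let $v_e$ be the label of the tail of $e\in\mathcal H$. The probability of a given tame record is the integral of the product of these densities over a cube of side $1/n$. On this cube the product varies by a factor $1+O(n^{-0.98})$. The probability is therefore
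$$\big(1+O(n^{-1/2})\big)\,n^{-|\mathcal H|-2}\prod_{u\in S}(m+\delta)_{k_u}\Big(\frac un\Big)^{m\chi}\prod_{e\in\mathcal H}\frac{(v_e/n)^{-\chi}}{2m+\delta}.\tag{6.1}$$

**The probability of the same record in $G_n$.** The record occurs exactly when the roots are as prescribed and the edges with head in $S$ are precisely those listed in $\mathcal H$. On this event the total weight $W(s)=\sum_{u\in S}w_u(s)$ is determined by the record. As in a Pólya urn, the successive weights of a head $u$ multiply to $(m+\delta)_{k_u}$. Identifying edges with their times, the probability equals
$$n^{-2}\prod_{u\in S}(m+\delta)_{k_u}\prod_{s\in\mathcal H}\frac1{Z_s}\prod_{s\le N,\ s\notin\mathcal H}\Big(1-\frac{W(s)}{Z_s}\Big).\tag{6.2}$$

An edge $e\in\mathcal H$ has normalisation $(2m+\delta)v_e+O(1)$. Moreover $W(s)\le Cn^{0.01}$ for all $s$, and $W(s)=0$ for $s<cn^{0.99}$. So the logarithm of the last product in (6.2) is
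$$-\sum_{s\le N}\frac{W(s)}{\omega s}+O(n^{-0.97}).$$
Each $u\in S$ contributes $m+\delta$ to $W(s)$ from time $mu+O(1)$ onwards. Each $e\in\mathcal H$ contributes $1$ from time $mv_e+O(1)$ onwards. Since $(m+\delta)/\omega=m\chi$ and $1/\omega=1-\chi$, that product equals
$$\big(1+O(n^{-1/2})\big)\prod_{u\in S}(u/n)^{m\chi}\prod_{e\in\mathcal H}(v_e/n)^{1-\chi}.$$
Substituting this into (6.2) gives (6.1) again.

**Conclusion.** The two laws agree up to a factor $1+O(n^{-1/2})$ on tame records, and tame records have probability $1-O(\eta)$ in the trees. The total variation distance between the laws is thus $O(\eta)$. Consequently
$$\mathbb E\,\xi(o_1)=\mathbb E\,\xi(\varnothing)+O(\eta),\qquad\mathbb E[\xi(o_1)\xi(o_2)]=(\mathbb E\,\xi(\varnothing))^2+O(\eta).$$
Expanding the square proves the proposition. ∎

This completes the proofs of Theorems 2.1 and 2.2.

## 7 Discussion

The two corrections in Theorem 2.2 have different sources. The term of order $\sqrt{\log n}$ comes from the recursion (5.1), which has $m$ summands, each of slope $m^{-2}$ at zero. The $\log\log n$ term comes from the factor $\theta^{-1/2}$ in Lemma 5.3. This factor is the cost of requiring a node to have a very short lifetime, and so it reflects the growth of the network.

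Two questions about the centring remain. We have proved that $\Psi$ is not constant only for large $m$, and we expect the same for every $m\ge2$. Also, although (2.1) defines $b_n$ exactly, we do not know whether the bounded remainder in Theorem 2.2 is asymptotically periodic in $\log\log n$.

## References

[1] M. Abdullah, C. Cooper and A. Frieze. Cover time of a random graph with given degree sequence. *Discrete Math.* 312 (2012).

[2] D. Aldous and M. Brown. Inequalities for rare events in time-reversible Markov chains I. In *Stochastic Inequalities*, IMS Lecture Notes 22 (1992).

[3] O. Angel, C. Goldschmidt and P. Michaeli. Cover times of random recursive trees and linear preferential attachment trees. arXiv:2611.18353.

[4] A.-L. Barabási and R. Albert. Emergence of scaling in random networks. *Science* 286 (1999).

[5] D. Belius. Gumbel fluctuations for cover times in the discrete torus. *Probab. Theory Related Fields* 157 (2013).

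[6] N. Berestycki, J. Hermon and L. Teyssier. On the universality of fluctuations for the cover time. arXiv:2202.02255.

[7] N. Berger, C. Borgs, J. Chayes and A. Saberi. Asymptotic behavior and distributional limits of preferential attachment graphs. *Ann. Probab.* 42 (2014).

[8] J. D. Biggins and N. H. Bingham. Large deviations in the supercritical branching process. *Adv. Appl. Probab.* 25 (1993).

[9] C. Cooper and A. Frieze. The cover time of random regular graphs. *SIAM J. Discrete Math.* 18 (2005).

[10] C. Cooper and A. Frieze. The cover time of the preferential attachment graph. *J. Combin. Theory Ser. B* 97 (2007).

[11] J. Ding, J. R. Lee and Y. Peres. Cover times, blanket times, and majorizing measures. *Ann. of Math.* 175 (2012).

[12] A. Garavaglia, R. S. Hazra, R. van der Hofstad and R. Ray. Universality of the local limit of preferential attachment models. arXiv:2212.05551.

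[13] L. Hartung and A. Klippel. Second-order cover time of random regular graphs. arXiv:2610.26363.

[14] R. S. Hazra, R. van der Hofstad and R. Ray. Percolation on preferential attachment models. arXiv:2312.14085.

[15] R. van der Hofstad. *Random Graphs and Complex Networks*, Volumes 1 and 2. Cambridge University Press (2017, 2024).

[16] D. A. Levin and Y. Peres. *Markov Chains and Mixing Times*, second edition. American Mathematical Society (2017).

[17] M. Mihail, C. Papadimitriou and A. Saberi. On certain connectivity properties of the internet topology. *J. Comput. System Sci.* 72 (2006).

[18] P. Mörters and M. Ortgiese. Small value probabilities via the branching tree heuristic. arXiv:0710.3493.

[19] A. Prata. *Stochastic processes over finite networks*. PhD thesis, IMPA (2012).

[20] R. Ray. *Stochastic processes on preferential attachment models*. PhD thesis, Eindhoven University of Technology (2024). arXiv:2411.14111.

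[21] A. Sly and S. Yang. Cutoff for simple random walk on preferential attachment graphs. arXiv:2611.00717.

[22] A. Zhai. Exponential concentration of cover times. *Electron. J. Probab.* 23 (2018).
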